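\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{\bf Question}
\newenvironment{theoremintro}[1]{\begin{trivlist}\item[]{\bf Theorem #1.}\ \itshape}{\end{trivlist}}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Tq}{\mathcal{T}_{qc}}
\newcommand{\Tl}{\mathcal{T}_{ls}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[A dichotomy for Teichm\"uller spaces]{A dichotomy for the inclusion of the quasiconformal Teichm\"uller space into the length-spectrum Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every basepoint on a surface of infinite topological type, whether the quasiconformal Teichm\"uller space is dense in the length-spectrum Teichm\"uller space. If the basepoint has bounded geometry, the two spaces are equal and have the same topology. In every other case the quasiconformal space is nowhere dense, it is incomplete for the length-spectrum metric, and the inverse of the inclusion is nowhere continuous. No assumption is made on pants decompositions or on the boundary. As a corollary, we answer a question of Kinjo on generalized Cantor sets.
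\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected oriented surface of infinite topological type. We first recall the two Teichm\"uller spaces to be compared, with the conventions of Alessandrini, Liu, Papadopoulos and Su \cite{ALPS}.

\subsection{The quasiconformal Teichm\"uller space}
Fix a complex structure $R$ on $S$. The space $\Tq(R)$ consists of the homotopy classes of complex structures $X$ for which some quasiconformal map $R\to X$ is homotopic to the identity. Homotopies may move the ideal boundary. The distance $d_{qc}(X,Y)$ is half the logarithm of the least dilatation of such a map $X\to Y$.

\subsection{The length-spectrum Teichm\"uller space}
Each complex structure $X$ carries its intrinsic hyperbolic metric, in which the ideal boundary is geodesic. This is the Poincar\'e metric when the ideal boundary is empty. Boundary geodesics may be closed or open. Write $\ell_X(\gamma)$ for the length of the geodesic homotopic to a closed curve $\gamma$, with the value $0$ for a cusp. Let $L(X,Y)\in[1,\infty]$ be the least $L$ such that
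$$L^{-1}\ell_X(\gamma)\le \ell_Y(\gamma)\le L\,\ell_X(\gamma)$$
for all simple closed curves $\gamma$, boundary curves included. The space $\Tl(R)$ consists of the classes $X$ with $L(R,X)<\infty$, and its distance is $d_{ls}=\frac12\log L$. It is complete \cite{ALPS1}. Wolpert's inequality \cite{Wolpert} gives $d_{ls}\le d_{qc}$, so $\Tq(R)\subset\Tl(R)$.

\subsection{Comparison between the two spaces}
Most of what is known about this inclusion concerns surfaces with an \emph{upper-bounded} pants decomposition, that is, one whose curves have bounded lengths. If these lengths are also bounded below, the two metrics define the same topology (Shiga \cite{Shiga}) and the two spaces are equal (Liu and Papadopoulos \cite{LP}). If instead the decomposition contains arbitrarily short interior curves, the main theorem of \cite{ALPS} says that $\Tq(R)$ is nowhere dense in $\Tl(R)$. \v Sari\'c \cite{Saric} then described its closure in Fenchel--Nielsen coordinates. The authors of \cite{ALPS} leave the density question open for other basepoints. They also ask when the inclusion is onto and when its inverse is continuous.

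There are partial results without the upper bound. Liu, Sun and Wei \cite{LSW} and Kinjo \cite{K1,K3} gave sufficient conditions for the two topologies to differ. Basmajian and \v Sari\'c \cite{BS} showed that $\Tq(R)$ is not closed in $\Tl(R)$ for complete tight flutes with rapidly increasing cuffs. In the other direction, Kinjo \cite{K2} proved that the two metrics on $\Tq(R)$ are locally bi-Lipschitz equivalent when the injectivity radius of $R$ is bounded above and below away from the cusps.

We settle the three questions for all basepoints. Say that $X$ has \emph{bounded geometry} if
\begin{enumerate}[(a)]
\item every point of $X$ lies on a homotopically non-trivial loop of uniformly bounded length, and
\item the lengths of the interior simple closed geodesics have a positive lower bound.
\end{enumerate}
Cusps are allowed, and so are arbitrarily short or long boundary components.

\begin{theoremintro}{\ref{thm:nowhere}}
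If $R$ does not have bounded geometry, then $\Tq(R)$ is nowhere dense in $(\Tl(R),d_{ls})$.
\end{theoremintro}

The theorem of \cite{ALPS} is the case where an upper-bounded decomposition gives (a), and (b) fails. Our hypothesis cannot be weakened:

\begin{theoremintro}{\ref{thm:main}}
For any complex structure $R$ on $S$, the following are equivalent.
\begin{enumerate}
\item $R$ has bounded geometry.
\item $\Tq(R)=\Tl(R)$.
\item The closure of $\Tq(R)$ in $\Tl(R)$ has an interior point.
\item $(\Tq(R),d_{ls})$ is complete.
\item The identity $(\Tq(R),d_{ls})\to(\Tq(R),d_{qc})$ is continuous at some point, or equivalently at every point.
\end{enumerate}
\end{theoremintro}

For surfaces without ideal boundary, $(1)\Rightarrow(5)$ is contained in Kinjo's theorem. Our converse shows that her hypothesis is necessary. It also answers her question in \cite{K3}; see Corollary \ref{cor:cantor}.

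The argument of \cite{ALPS} twists along a short curve by an amount proportional to the width of its collar. We keep this idea, but a surface of large injectivity radius need not have any closed geodesic with a wide collar. We therefore shear along a segment, by a variable amount, using an embedded half-disc in place of the collar (Section \ref{sec:shear}). The shear is detected by two closed geodesics whose lengths are comparable to the radius of the half-disc (Section \ref{sec:pairs}). The main difficulty is to find a place and a scale where the half-disc and the two geodesics exist together. This is done in Section \ref{sec:nowhere}, by following the limit sets of the subgroups generated by short loops. Section \ref{sec:bounded} treats bounded geometry.

\section{Preliminaries}

The letter $c$ denotes positive absolute constants, which may change from line to line. We write $B(p,s)$ for a ball in $\HH$, $\angle_p$ for the angle seen from $p$, and $(y|z)_p$ for the Gromov product. For ideal points, $\angle_p(\xi,\eta)$ is comparable to $e^{-(\xi|\eta)_p}$. We use the Morse lemma freely. In particular, a $(2,A)$-quasi-geodesic with $A\ge1$ lies within Hausdorff distance $cA$ of a geodesic; the linear dependence on $A$ follows by rescaling.

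We also use the Ahlfors--Yau Schwarz lemma \cite{Yau}. If a complete metric $m$ on a surface has curvature in $[-1-\epsilon,-1+\epsilon]$, with $\epsilon<1$, then its conformal class contains a unique complete hyperbolic metric $m'$, and
\begin{equation}\label{eq:yau}
(1-\epsilon)m\le m'\le(1+\epsilon)m .
\end{equation}

Let $\Gamma=\pi_1(S)$. Once $X$ is fixed, we regard $\Gamma$ as a Fuchsian group, with limit set $\Lambda=\Lambda_X$ and convex hull $C=C_X$. For a subgroup $G$ we write $\Lambda(G)$ and $C(G)$. The intrinsic metric identifies $X$ with the interior of $C/\Gamma$. Conversely, every complete hyperbolic structure on $S$ defines a complex structure in this way; see \cite{ALPSS,BS}.

The components of $\partial C$ in $\HH$ are the \emph{boundary lines}. No two share an endpoint, since $\Lambda$ is perfect. Let $\Gamma^*_X$ be the group generated by $\Gamma$ and the reflections in these lines. Its orientation-preserving subgroup uniformizes the double $X^d$ (or $X$ itself, if there is no boundary). A quasiconformal map $X\to Y$ lifts and extends by reflection to a quasiconformal map of $\HH$ conjugating $\Gamma_X^*$ to $\Gamma^*_Y$, and this map is a quasi-isometry. Hence bounded geometry is invariant under quasiconformal maps.

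Two boundary lines at distance $\delta<1/10$ form a \emph{strip} of \emph{length} $\mu=2\log(1/\delta)$. Its \emph{centre} is the midpoint of their common perpendicular. This perpendicular doubles to a simple closed geodesic of length $2\delta$ in $X^d$, with an embedded collar
\begin{equation}\label{eq:collar}
dv^2+\delta^2\cosh^2v\,d\theta^2,\qquad |v|\le\mu/2,\quad \theta\in\mathbb R/2\mathbb Z .
\end{equation}
The half $0\le\theta\le1$ lies in $C/\Gamma$. By Wolpert's inequality on $X^d$, a $K$-quasiconformal map changes $\delta$ by a factor of at most $K$. We say that $X$ has \emph{no long strips} if the lengths of its strips are bounded. This holds under bounded geometry, since a non-trivial loop at the centre of a strip has length at least $\mu$.

For $p\in\HH$ put
$$|\gamma|_p=d(p,\gamma p),\qquad r(p)=\tfrac12\min_{\gamma\ne1}|\gamma|_p,\qquad \Gamma(p,s)=\langle\gamma\in\Gamma:|\gamma|_p\le s\rangle .$$
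Condition (a) says that $r$ is bounded on $C$. Let $\nu(p)$ be the least $s$ for which $\Gamma(p,s)$ is non-abelian. The function $\nu$ is $\Gamma$-invariant and $2$-Lipschitz. For non-commuting $a,b\in\Gamma$ we have \cite[Theorem 8.3.1]{Beardon}
\begin{equation}\label{eq:beardon}
\sinh(|a|_p/2)\,\sinh(|b|_p/2)\ge1 .
\end{equation}
Thus $\nu>1$ and $r\ge e^{-c\nu}$. Comparing areas, we get
\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma:|\gamma|_p\le T\}\le e^{cT}\qquad\text{for } T\ge\nu(p).
\end{equation}

The first lemma allows us to use non-simple curves. It adapts an argument of Thurston \cite[\S3]{Thurston}.

\begin{lemma}\label{lem:all}
If $L=L(X,Y)<\infty$, then $\ell_Y(\gamma)\le L\,\ell_X(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Consider first a pair of pants, in shear coordinates for a spiralling ideal triangulation. The shears are linear in the signed boundary lengths $z\in\mathbb R^3$. The trace of $\gamma^n$ is a sum of exponentials of linear forms in $z$. Hence $\ell_\gamma(z)=\lim\frac2n\log\tr\gamma^n$ is convex and satisfies $\ell_\gamma(Lz)\le L\ell_\gamma(z)$. It is even in each $z_i$, so it is non-decreasing in each $|z_i|$. The inequality for the three boundary curves therefore implies it for all curves in the pair of pants.

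Now suppose that the lemma fails. Take an $X$-shortest counterexample $\gamma$ in some subsurface of finite type with geodesic boundary. It is primitive and not simple. Splitting it at a self-intersection gives $\gamma=ab$, where $G=\langle a,b\rangle$ is free of rank two and $\gamma$ is still not simple in $\HH/G$. On a one-holed torus every member of a free basis is simple, so $\HH/G$ is a pair of pants. Each of its boundary curves is homotopic to the boundary of a face of the planar four-valent graph $\gamma$. Such a face uses each edge at most once and has corners. The three boundary curves are thus shorter than $\gamma$, and they satisfy the inequality. By the first paragraph, so does $\gamma$.
\end{proof}

The next lemma is an elementary estimate of the type studied in \cite{BF}.

\begin{lemma}\label{lem:trace}
Let $a,b\in\Gamma$ be non-commuting elements with $|a|_p,|b|_p\le s$, and let $E=\{1,a,b,ab\}$.
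\begin{enumerate}[\rm(i)]
\item One of $a$, $b$, $[a,b]$ has translation length at least $1$.
\item For every $\gamma\in\Gamma$ there is $k\in E$ with $\ell_X(\gamma k)\ge|\gamma|_p-cs$.
\item If $E'$ is formed in the same way at $q$, with the same $s$, then
$$\Big|\max_{k\in E,\,k'\in E'}\ell_X(kk')-2d(p,q)\Big|\le cs.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient by $\langle a,b\rangle$ is a one-holed torus or a pair of pants. In the first case $\tr[a,b]\le-2$ and the axes of $a$ and $b$ cross. In the second case $\tr[a,b]\ge18$. Part (i) follows, using \eqref{eq:beardon} at the crossing point in the first case.

Let $\|\cdot\|_p$ be the Euclidean norm on $2\times2$ matrices after conjugating $p$ to $i$, so that $\|\gamma\|_p^2=2\cosh|\gamma|_p$. The four matrices of $E$ have norm at most $e^{cs}$. As vectors in $\mathbb R^4$, their determinant is $\pm(\tr[a,b]-2)$, of modulus at least $4$. By Cramer's rule, every matrix $N$ is a combination of them with coefficients at most $e^{cs}\|N\|_p$, and
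$$\max_{k\in E}|\tr Nk|\ge e^{-cs}\|N\|_p .$$
This gives (ii).

Some matrix $N\ne0$ has $\|N\|_p=e^{d(p,q)}\|N\|_q$. Expanding it in the basis $E'$ gives $k'\in E'$ with $|k'|_p\ge2d(p,q)-cs$. The lower bound in (iii) now follows from (ii). The upper bound is the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:out}
For every $p\in C$ there is $p'\in C$ with $\nu(p')\le2\nu(p)$ and
$$r(p')\ge\frac{\nu(p)}{20}-\log^+\frac1{\sinh r(p)} .$$
\end{lemma}

\begin{proof}
Write $r=r(p)$ and $\nu=\nu(p)$. If $r\ge\nu/20$, take $p'=p$. Otherwise the elements of displacement less than $\nu$ lie in a maximal cyclic group $\langle k\rangle$, with $|k|_p=2r$. Consider the $k$-invariant horocycle, equidistant curve or axis through $p$. The set $C$ contains a ray which leaves this curve orthogonally, directed away from the fixed point or axis of $k$. Translating by a power of $k$, we may assume that the ray starts within $2r$ of $p$.

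Let $p'$ be the point at distance $\nu/10$ along the ray. Then $d(p,p')\le\nu/5$, so elements outside $\langle k\rangle$ move $p'$ by at least $3\nu/5$. Moreover $\sinh(|k|_{p'}/2)\ge\cosh(\nu/10)\sinh r$. Both inequalities follow.
\end{proof}

\section{Crossing geodesics of controlled length}\label{sec:pairs}

This section constructs the closed geodesics that will detect our deformations. The essential point is that their lengths are linear in the required precision, with absolute constants.

\begin{lemma}\label{lem:orbit}
Let $T\ge s\ge\nu(p)$, let $G=\Gamma(p,s)$ and let $\xi\in\Lambda(G)$. There is $\gamma\in G$ with $|\gamma|_p\le cT$ and $(\gamma p|\xi)_p\ge T$.
\end{lemma}

\begin{proof}
After replacing $T$ by a fixed multiple, it is enough to assume that $T$ is large and to find a point of $Gp$ in
$$U=\{y:\angle_p(y,\xi)\le e^{-T},\ T\le d(p,y)\le AT\},$$
where $A$ is a large absolute constant. Suppose that there is none.

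Join $\gamma p$ to $\gamma kp$ by a segment whenever $\gamma\in G$ and $|k|_p\le s$. The resulting graph $\mathcal G$ is connected, accumulates at $\xi$, and lies within $T/2$ of $Gp$. It therefore misses the region
$$\angle_p(y,\xi)\le e^{-T}/2,\qquad 2T\le d(p,y)\le(A-1)T .$$
Follow a path in $\mathcal G$ from $p$ to a point close to $\xi$. It must cross, at distance more than $(A-1)T$ from $p$, all the rays of one of the two sectors $e^{-T}/4\le\angle_p(\cdot,\xi)\le e^{-T}/2$. The convex hull of $\mathcal G$ contains this sector up to radius $(A-1)T$. In particular, it contains the ball of radius $(A/4-2)T$ centred on the bisector at distance $AT/4$ from $p$.

If $p$ lies in a half-plane complementary to $C(G)$, some generator of $G$ moves this half-plane off itself. So in all cases $d(p,C(G))\le s/2$, and the convex hull of $\mathcal G$ lies within $T$ of $C(G)$. By convexity, the concentric ball $V$ of radius $(A/4-3)T$ lies in $C(G)$.

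Let $y\in V$ and let $q\in Gp$ be a closest orbit point. Then $d(p,q)\le2d(p,y)\le AT$ and $(q|y)_p\ge d(p,q)/2$. If $d(p,q)\ge4T$, this forces $q\in U$. So $d(p,q)<4T$, and by \eqref{eq:count} the ball $V$ is covered by $e^{cT}$ Dirichlet domains of $G$. Also by \eqref{eq:count}, the free group $G$ has rank at most $e^{cT}$, so $C(G)/G$ has area at most $e^{cT}$. Thus $V$ has area at most $e^{cT}$, with $c$ independent of $A$. This is false for large $A$.
\end{proof}

We write $g^+$ and $g^-$ for the attracting and repelling fixed points of $g$.

\begin{lemma}\label{lem:element}
With $T$ and $G$ as above, let $\xi^\pm\in\Lambda(G)$ satisfy $(\xi^+|\xi^-)_p\le T$. There is a hyperbolic $g\in G$ with $T\le\ell_X(g)\le cT$ and $(g^\pm|\xi^\pm)_p\ge T$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:orbit} to $\xi^\pm$, with a large fixed multiple $T'$ of $T$ in place of $T$. We get $\gamma_\pm\in G$, and the points $y_\pm=\gamma_\pm p$ satisfy $(y_+|y_-)_p\le T+c$. By Lemma \ref{lem:trace}(ii), there is $k\in G$ with $|k|_p\le2s$ such that $g=\gamma_+k\gamma_-^{-1}$ satisfies
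$$\ell_X(g)\ge d(y_-,y_+)-cs\ge T .$$
Clearly $\ell_X(g)\le cT'$. Since $d(gy_-,y_+)\le2s$, the displacement of $g$ at $y_-$ is at most $\ell_X(g)+cs$. Hence the oriented axis of $g$ passes within $cs$ of $y_-$ and then of $y_+$. On the other hand, $(p|y_\mp)_{y_\pm}\ge T'-T-c$. If $T'/T$ is large, hyperbolicity gives $(p|g^\pm)_{y_\pm}\le cs$. So $(g^\pm|y_\pm)_p\ge T'-cs$, and $(g^\pm|\xi^\pm)_p\ge T$.
\end{proof}

Two hyperbolic elements $g,h$ form a \emph{crossing pair} if their axes cross. This property does not depend on the hyperbolic structure. If the angle between the oriented axes is $\theta$, define the \emph{overlap}
$$\omega_X(g,h)=2\log(1/\sin\theta).$$
Up to an additive constant, this is the length over which the axes stay within distance $1$ of each other. It is also, up to an additive constant, the diameter of the set of centres of the four ideal triangles spanned by $g^\pm,h^\pm$. Quasi-isometries preserve such centres up to bounded error. So for $Z\in\Tq(X)$ there is $A$, depending only on a bound for $d_{qc}(X,Z)$, such that all crossing pairs satisfy
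\begin{equation}\label{eq:qc}
\omega_Z(g,h)\le A\,\omega_X(g,h)+A .
\end{equation}

\begin{lemma}\label{lem:theta}
Let $(g_n,h_n)$ be crossing pairs and let $w_n\to\infty$, with $\ell_X(g_n)/w_n$ and $\ell_X(h_n)/w_n$ bounded. Then the function
$$\Theta(Z)=\limsup_{n\to\infty}\frac1{w_n}\min\{\omega_Z(g_n,h_n),\,\ell_Z(g_n),\,\ell_Z(h_n)\}$$
is continuous on $(\Tl(X),d_{ls})$.
\end{lemma}

\begin{proof}
For a crossing pair in any structure,
$$\cosh\tfrac{\ell(gh^{\pm1})}2=\cosh\tfrac{\ell(g)}2\cosh\tfrac{\ell(h)}2\pm\cos\theta\,\sinh\tfrac{\ell(g)}2\sinh\tfrac{\ell(h)}2 .$$
It follows that $|\ell(gh)-\ell(gh^{-1})|=2\min\{\omega(g,h),\ell(g),\ell(h)\}+O(1)$. Hence
$$\Theta(Z)=\limsup_{n\to\infty}\frac{|\ell_Z(g_nh_n)-\ell_Z(g_nh_n^{-1})|}{2w_n}.$$
The ratios $\ell_X(g_nh_n^{\pm1})/w_n$ are bounded, so continuity follows from Lemma \ref{lem:all}.
\end{proof}

\section{Estimation of hyperbolic length under shear and strip deformations}\label{sec:shear}

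We now describe two deformations which are small for $d_{ls}$ and which increase overlaps. In this section $\epsilon>0$ is smaller than a suitable absolute constant.

A \emph{shearing sequence} on $X$ consists of numbers $w_n\to\infty$, open half-planes $H_n$, points $p_n\in\partial H_n$, and ideal points $\xi_n^\pm,\eta_n^\pm$. The $\xi_n^\pm$ are the endpoints of $\partial H_n$, the point $\eta_n^+$ is on the side of $H_n$, and $\eta_n^-$ is on the other side. Dropping the index, we require the following, for some constant $M\ge20$.
\begin{enumerate}
\item[(S1)] If $|\gamma|_p\le20w$, then $\gamma H$ is equal to $H$ or disjoint from it, and $\gamma H$ misses the ray $[p,\eta^-)$.
\item[(S2)] $Mw\ge\nu(p)$, and the four ideal points lie in $\Lambda(\Gamma(p,Mw))$.
\item[(S3)] Their mutual Gromov products at $p$ are $o(w)$.
\end{enumerate}
For large $n$, Lemma \ref{lem:element} gives $g=g_n$ and $h=h_n$, of lengths between $Mw$ and $cMw$, with
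$$(g^\pm|\xi^\pm)_p\ge20w,\qquad (h^\pm|\eta^\pm)_p\ge20w .$$
By (S3), they form a crossing pair with $\omega_X(g_n,h_n)=o(w_n)$.

Use Fermi coordinates $(u,v)$ along $\partial H$, with $p=(0,0)$ and $H=\{v>0\}$. The hyperbolic metric is $m_0=dv^2+\cosh^2v\,du^2$. The stabilizer of $H$ in $\Gamma$ is generated by a translation of length $\lambda$, where $\lambda=\infty$ if it is trivial. Put $v_0=\sqrt w$. Reading the conditions on $u$ modulo $\lambda$, define
\begin{align*}
\mathcal D&=\{|u|\le4w,\ v_0\le v\le w\},\\
\mathcal D'&=\{|u|\le3w,\ v_0\le v\le w\},\\
\mathcal B&=\{|u|\le2w,\ v_0\le v\le v_0+2\}.
\end{align*}
The $\Gamma$-translates of $\mathcal D$ and of $\mathcal B$ are the \emph{columns} and the \emph{bands} of index $n$.

By (S1), distinct columns of index $n$ are disjoint. Also by (S1), an element that moves a point of $\mathcal D$ by less than $v_0$ preserves $H$. Hence $\nu\ge v_0$ on $\mathcal D$, and the columns avoid small cusp neighbourhoods. Since $\nu$ is bounded on bounded sets, we may pass to a subsequence with these properties: $w_1$ is large in terms of $\epsilon$, $w_{n-1}\le\sqrt{w_n}$, and the columns of index $n$ miss $B(p_k,w_k^2)$ for all $k<n$. Then all columns are disjoint.

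Choose a smooth $\lambda$-periodic function $t(u)$ such that $0\le t\le\epsilon w$, $|t'|\le2\epsilon$, $t=\epsilon w$ on $[-w,w]$, and $t=0$ outside $[-2w,2w]+\lambda\mathbb Z$. If $\lambda\le4w$, take $t$ constant. Choose smooth monotone cut-offs with absolutely bounded first and second derivatives: $\psi(v)$ goes from $0$ to $1$ on $[v_0,v_0+1]$, and $\chi(v)$ goes from $1$ to $0$ on $[v_0+1,v_0+2]$. On $H$, introduce the coordinate $\bar u=u+\psi(v)t(u)$ and the metric
\begin{equation}\label{eq:metric}
dv^2+f^2\,d\bar u^2,\qquad f=\cosh v\;\frac{1+\chi(v)t'(u)}{1+t'(u)} .
\end{equation}
This metric is smooth, invariant under the stabilizer of $H$, and equal to $m_0$ outside $\mathcal B$. Its curvature is $-f_{vv}/f=-1+O(\epsilon)$, where derivatives are taken at fixed $\bar u$.

Transport \eqref{eq:metric} to all bands by $\Gamma$. Let $m_n$ be the metric obtained by modifying $m_0$ on the bands of index at most $n$, and let $d_n$ be its distance on $\HH$. Let $m$ be the metric obtained by modifying all bands.

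In a column, each of these metrics has the form $dv^2+f^2d\bar u^2$ with $f\ge e^v/4$ and $f_v\ge f/2$. Here we take $\bar u=u$ if the band is unmodified. Along a unit speed geodesic we therefore have
$$\ddot v\ge\tfrac12(1-\dot v^2),\qquad |\dot{\bar u}|\le4e^{-v}.$$
Integrating gives the following property.
\begin{enumerate}
\item[(P)] Consider a geodesic through a point of a translate of $\mathcal D'$. As long as it stays in $v_0\le v\le w$, the function $v$ is strictly convex along it, $\bar u$ varies by at most $1$, and it does not reach the sides of the column. In at least one direction, $v$ increases until the geodesic ends or reaches the top $v=w$, and this takes length at most $w+c$.
\end{enumerate}

\begin{proposition}\label{prop:length}
On $\HH$ we have
$$d_0\le(1+6\epsilon)d_n+6\epsilon w_n,\qquad d_n\le(1+6\epsilon)d_0+6\epsilon w_n .$$
The metric $m$ is complete, and the conformal hyperbolic metric on $\HH/\Gamma$ defines a point $Y$ with $d_{ls}(X,Y)\le c\epsilon$.
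\end{proposition}

\begin{proof}
A \emph{passage} of a geodesic segment is a maximal subarc that lies in a column and meets its band. Its \emph{low part} is the subarc where $v\le v_0+2$. We only count columns of index at most $n$. Passages are disjoint. By (P), a passage of index $j$ has length at least $w_j/2$, unless it contains an endpoint of the segment. So, if the segment has length $l$ and its passages have indices $j_1,j_2,\ldots\le k$, then
\begin{equation}\label{eq:sum}
\sum_i w_{j_i}\le2l+2w_k .
\end{equation}

Take an $m_n$-geodesic segment. Outside its low parts, $m_n=m_0$. The endpoints of a low part of index $j$ have $v\le\sqrt{w_j}+2$, and their $u$-coordinates differ by at most $\epsilon w_j+1$. They are thus at $m_0$-distance at most $2\epsilon w_j$. With \eqref{eq:sum}, this proves the first inequality.

For the second, put $w_0=0$. We show by induction on $k\le n$ that
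$$d_n(y,z)\le(1+6\epsilon)d_0(y,z)+6\epsilon w_k$$
whenever the interior of the $m_0$-segment $[y,z]$ misses the bands of index in $(k,n]$. The case $k=0$ is clear. By \eqref{eq:sum}, it suffices to join the endpoints of a low part of index $j\le k$ by a path of $m_n$-length at most $3\epsilon w_j$.

Slide these endpoints down to the level $v_0$ along the lines $\bar u=\mathrm{const}$ of \eqref{eq:metric}. This costs at most $4$. We obtain $y',z'$ with
$$d_0(y',z')\le\epsilon w_j+2\sqrt{w_j}+1 .$$
The interior of $[y',z']$ lies in $0<v<v_0$. By (S1) and the choice of the subsequence, it misses all bands of index at least $j$. The induction hypothesis gives
$$d_n(y',z')\le2d_0(y',z')+6\epsilon w_{j-1}\le3\epsilon w_j-4,$$
as required.

Each $m_n$ is complete. By (P), an $m$-geodesic of finite length meets only finitely many bands, so $m$ is complete too. Applying the two inequalities to powers of $\gamma$, we see that its $m_n$-length and its $m_0$-length agree up to a factor $1+6\epsilon$. For large $n$, the closed $m_n$-geodesic of $\gamma$ is too short to meet a band of index greater than $n$, so it is an $m$-geodesic. Cusps are unchanged. We conclude with \eqref{eq:yau}.
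\end{proof}

\begin{proposition}\label{prop:overlap}
For large $n$, we have $\omega_Y(g_n,h_n)\ge\epsilon w_n/c$.
\end{proposition}

\begin{proof}
We drop the index and measure distances in $m_0$ unless stated otherwise. Let $A_g$ and $A_h$ be the $m_n$-axes of $g$ and $h$. By Proposition \ref{prop:length} and the Morse lemma, their subarcs are within Hausdorff distance $c\epsilon w<w/100$ of the $m_0$-geodesics with the same endpoints. In $B(p,10w)$, the $m_0$-axis of $g$ is within $1$ of $\partial H$, and that of $h$ is within $o(w)$ of the rays $[p,\eta^\pm)$. On these rays $u=o(w)$.

Inside $B(p,w)$, the axis $A_g$ misses every translate $\gamma\mathcal D'$, and $A_h$ misses every translate other than $\mathcal D'$. Indeed, otherwise (P) would make the axis reach the top of $\gamma\mathcal D$ inside $B(p,3w)$. We may choose $\gamma$ in its coset so that $|\gamma|_p\le20w$. The corresponding $m_0$-axis would have a point of $B(p,4w)$ at depth more than $w/2$ in $\gamma H$, contradicting (S1).

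Let $A_g'\subset A_g$ be an arc whose endpoints are within $w/50$ of $(\pm w/2,0)$. It lies in $B(p,w)$, so it is an $m_{n-1}$-geodesic.

Choose $y^\pm\in A_h$ within $w/50$ of the points at distance $w/2$ on the rays $[p,\eta^\pm)$. Then $u(y^\pm)=o(w)$ and $y^+\in\mathcal D'$. The arc of $A_h$ from $y^+$ to $y^-$ stays in $B(p,w)$, so it never reaches the top of $\mathcal D$. By (P), it leaves $\mathcal D$ at a point $z$ of level $v_0$, with
$$u(z)=\bar u(z)=\bar u(y^+)+O(1)=\epsilon w+o(w).$$
Thus $z$ is within $o(w)$ of $q=(\epsilon w,0)$. By (P) again, the remaining arc $A_h'$ from $z$ to $y^-$ does not return to $\mathcal D'$. So it is also an $m_{n-1}$-geodesic.

The $m_0$-geodesics with the same endpoints as $A_g'$ and $A_h'$ both pass within $o(w)$ of $p$ and of $q$. Since $w_{n-1}=o(w)$, Proposition \ref{prop:length} for $m_{n-1}$ and the Morse lemma show that $A_g'$ and $A_h'$ do the same, also for $d_{n-1}$. Moreover $d_{n-1}(p,q)\ge\epsilon w/2-o(w)$. The curvature is at most $-1/2$. Hence $A_g'$ contains two points at $m_{n-1}$-distance at least $\epsilon w/3$, which are joined to interior points of $A_h'$ by $m_{n-1}$-segments of length at most $1$. By (P), these two segments miss the bands of index $n$.

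The two axes and the two segments lie in $\Gamma B(p,w^2)$, where $m=m_n$. So the $m$-axes of $g$ and $h$ stay within distance $1$ over a length at least $\epsilon w/3$. By \eqref{eq:yau}, the metric $m$ is $2$-bi-Lipschitz to the hyperbolic metric defining $Y$. The proposition follows from the Morse lemma.
\end{proof}

Both proofs also apply when only the bands of a single index $n$ are modified. We call the resulting structure $Y_n$. For large $n$ it satisfies
\begin{equation}\label{eq:single}
d_{ls}(X,Y_n)\le c\epsilon,\qquad \omega_{Y_n}(g_n,h_n)\ge\epsilon w_n/c,
\end{equation}
and there is an equivariant quasi-isometry $C_X\to C_{Y_n}$.

The second deformation is needed only when there is boundary. It is a smooth version of Thurston's strip insertion \cite{Thurston}.

\begin{proposition}\label{prop:strip}
Consider a finite or infinite family of pairwise $\Gamma$-inequivalent strips, whose lengths are large in terms of $\epsilon$. There is $Y$ with $d_{ls}(X,Y)\le c\epsilon$ and with the following property. If both axes of a crossing pair run through a strip of the family, of length $\mu$, then the pair has $\omega_Y\ge(1+2\epsilon)\mu-c$.

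If the family has only one member, then $Y\in\Tq(X)$ and $d_{qc}(X,Y)\ge\epsilon\mu/2-c$.
\end{proposition}

\begin{proof}
Put $t=\epsilon\mu$. In $X^d$, replace each of the disjoint collars \eqref{eq:collar} by $dv^2+f(v)^2d\theta^2$ on $|v|\le\mu/2+t$, where $f$ is even and
$$f(v)=\begin{cases}\delta e^{-t}\cosh v,& |v|\le t+\mu/4,\\ \delta\cosh(|v|-t),&|v|\ge t+\mu/4+1.\end{cases}$$
For $|v|\ge t+\mu/4$, the ratio of the two expressions is $1+O(e^{-\mu/2})$ in the $C^2$ norm. We can therefore interpolate with curvature $-1+O(e^{-\mu/2})$. The new metric is complete and symmetric, and so is its hyperbolic uniformization. Let $Y$ be defined by the holonomy of the half corresponding to $X$.

The map $(v,\theta)\mapsto((1+2\epsilon)v,\theta)$ from the old half-collar to the new one is $(1+c\epsilon)$-Lipschitz. In the other direction, use
$$(v,\theta)\mapsto(\bar v,\phi(\bar v)\theta),\qquad \bar v=\operatorname{sgn}(v)\max\{|v|-t,0\},$$
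where $\phi$ is $1$-Lipschitz, equal to $0$ for $|\bar v|\le\mu/4+1$, and equal to $1$ for $|\bar v|\ge\mu/4+2$. This map is $(1+ce^{-\mu/4})$-Lipschitz. Both maps extend by the identity and respect the marking. With \eqref{eq:yau}, this gives $d_{ls}(X,Y)\le c\epsilon$.

After uniformization, the two lines of a strip are at distance at most $2\delta e^{-t}$. Two axes that run between them have overlap at least $2\log(e^t/\delta)-c=(1+2\epsilon)\mu-c$. With a single strip, the change of metric on $X^d$ has compact support, so $Y\in\Tq(X)$. The bound on $d_{qc}$ is then Wolpert's inequality on the double.
\end{proof}

\section{Structure of the length-spectrum Teichm\"uller space}\label{sec:nowhere}

We show that one of the two deformations is always available, and detectable, when the geometry is unbounded. The idea is that a shearing sequence appears as soon as some direction in $\Lambda$ is reached only by very long loops.

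\begin{lemma}\label{lem:dense}
Suppose that $X$ has no shearing sequence. Then there is $M\ge1$ with the following property. For all $p\in C$ and $T\ge\nu(p)$, every point of $\Lambda$ is within angle $e^{-T}$ of $\Lambda(\Gamma(p,MT))$, as seen from $p$.
\end{lemma}

\begin{proof}
Otherwise, for each $n$ there are $p$, $T\ge\nu(p)$ and $\xi\in\Lambda$ that violate the statement for $M=n$. Let $\rho_j$ be the angle from $\xi$ to $\Lambda(\Gamma(p,2^jnT))$. Then $\rho_0>e^{-T}$. The $\rho_j$ decrease to $0$, because fixed points are dense in $\Lambda$. Hence, for some $j\ge0$,
$$\rho_j-\rho_{j+1}\ge2^{-j-1}e^{-T}.$$
Put $s=2^jnT$ and $G=\Gamma(p,s)$. Since $(j+2)T\le2s/n$, the right-hand side is at least $e^{-2s/n}$. So some $\eta^+\in\Lambda(\Gamma(p,2s))$ is at angle at least $e^{-2s/n}$ from $\Lambda(G)$. Let $H$ be the half-plane complementary to $C(G)$ that faces $\eta^+$, and let $\xi^\pm\in\Lambda(G)$ be its endpoints.

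By Lemma \ref{lem:trace}(i), $G$ contains an element $k$ with $\ell_X(k)\ge1$ and $|k|_p\le4T$. Its axis passes within $cT$ of $p$. A power of $k$ moves any third point of $\Lambda(G)$ to one whose projection on this axis is within $cT$ of $p$. Thus $\Lambda(G)$ has three points at mutual angles at least $e^{-cT}$. They lie in the closed arc from $\xi^-$ to $\xi^+$ that avoids $\eta^+$. Let $\eta^-$ be the middle one.

As $n\to\infty$, we have $s\to\infty$, and the mutual Gromov products of $\xi^\pm,\eta^\pm$ at $p$ are $o(s)$. In particular, the projection $p'$ of $p$ on $\partial H$ satisfies $d(p,p')=o(s)$. Take $p'$ as basepoint and $w=s/100$. Then (S3) holds, and (S2) holds with the constant $300$. An element with $|\gamma|_{p'}\le20w$ belongs to $G$. It therefore permutes the half-planes complementary to $C(G)$, while $[p',\eta^-)\subset C(G)$. This is (S1), and we have found a shearing sequence.
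\end{proof}

A \emph{strip sequence} is a sequence of strips, of lengths $\mu_n\to\infty$ and centres $p_n$, such that the following holds for some constant $M\ge10$. We have $M\mu_n\ge\nu(p_n)$, and each of the four endpoints of the $n$-th strip is within angle $e^{-10\mu_n}$ of $\Lambda(\Gamma(p_n,M\mu_n))$.

\begin{proposition}\label{prop:alt}
If $X$ does not have bounded geometry, it has a shearing sequence or a strip sequence.
\end{proposition}

\begin{proof}
Assume that there is no shearing sequence, so that Lemma \ref{lem:dense} applies.

Suppose first that there are interior simple closed geodesics with lengths tending to $0$. Let $\partial H$ be a lift of one of them, with endpoints $\xi^\pm$, and let $p\in\partial H$. By \eqref{eq:beardon}, $\nu(p)\to\infty$. Put $w=\nu(p)/100$. Elements with $|\gamma|_p\le20w$ translate along $\partial H$, which gives (S1). Both sides of $\partial H$ contain limit points. Translating along $\partial H$, we find one on each side at angle at least $1$ from $\xi^\pm$. Lemma \ref{lem:dense}, with $T=\nu(p)$, replaces them by points $\eta^\pm$ satisfying (S2) and (S3). This contradicts our assumption.

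Hence $r$ is unbounded on $C$. By Lemma \ref{lem:out}, there is a sequence of points $p\in C$ with $r=r(p)\to\infty$ and $\nu(p)\le40r$.

Suppose that, along a subsequence, $\Lambda$ has four points whose mutual Gromov products at $p$ are $o(r)$. By Lemma \ref{lem:dense}, we can take them in $\Lambda(\Gamma(p,M\nu(p)))$. Label them $\xi^-,\eta^+,\xi^+,\eta^-$ in cyclic order, and let $H$ be the half-plane with endpoints $\xi^\pm$ that faces $\eta^+$. The projection $p'$ of $p$ on $\partial H$ is at distance $o(r)$ from $p$. With $w=r/100$, only the identity moves $p'$ by at most $20w$. This is again a shearing sequence.

There is therefore $\kappa>0$ such that, far enough in the sequence, a maximal subset of $\Lambda$ with mutual angles at least $e^{-\kappa r}$ has at most three points. Since $p\in C$, every gap of $\Lambda$ has angle at most $\pi$. So these points cut the circle into two or three arcs, each of angle at most $\pi+o(1)$. Two of the arcs, with a common endpoint $\zeta$, have angle at least $1$. Each of them contains a gap of $\Lambda$ of angle at least $1/2$, with an endpoint within $e^{-\kappa r}$ of $\zeta$.

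The two corresponding boundary lines pass within $c$ of $p$, and they stay within $c$ of each other over a length $\kappa r-c$. They form a strip of length $\mu\ge\kappa r-c$, whose centre $p'$ is within $\mu+c$ of $p$. Thus $\nu(p')\le40r+2\mu+c$, and $\nu(p')/\mu$ is bounded. Lemma \ref{lem:dense} at $p'$, with $T=\max\{\nu(p'),10\mu\}$, shows that these strips form a strip sequence.
\end{proof}

\begin{theorem}\label{thm:nowhere}
If $R$ does not have bounded geometry, then $\Tq(R)$ is nowhere dense in $(\Tl(R),d_{ls})$.
\end{theorem}

\begin{proof}
A non-empty open subset of $\overline{\Tq(R)}$ would contain a point $X\in\Tq(R)$. So it suffices to find, for each such $X$ and each small $\epsilon$, a point $Y\notin\overline{\Tq(X)}$ with $d_{ls}(X,Y)\le c\epsilon$. The structure $X$ does not have bounded geometry, and Proposition \ref{prop:alt} leaves two cases.

Suppose that $X$ has a shearing sequence. Take the subsequence, the pairs $(g_n,h_n)$ and the point $Y$ of Section \ref{sec:shear}, and form the function $\Theta$ of Lemma \ref{lem:theta}. Since $\omega_X(g_n,h_n)=o(w_n)$, inequality \eqref{eq:qc} shows that $\Theta$ vanishes on $\Tq(X)$. By continuity it vanishes on the closure. But $\Theta(Y)>0$ by Propositions \ref{prop:length} and \ref{prop:overlap}.

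Suppose that $X$ has a strip sequence. Pass to a subsequence of inequivalent strips that are long in terms of $\epsilon$. Lemma \ref{lem:element} gives crossing pairs $(g_n,h_n)$, of lengths between $10\mu_n$ and $cM\mu_n$, whose axes approximate the two diagonals of the $n$-th strip. More precisely, their fixed points are within angle $ce^{-10\mu_n}$ of the four endpoints, which are at mutual angles at least $e^{-\mu_n/2}/c$. Form $\Theta$ with $w_n=\mu_n$.

The centres of the ideal triangles spanned by the four fixed points are within bounded distance of those spanned by the four endpoints. This remains true in any $Z\in\Tq(X)$, with a bound depending on $Z$. So $\omega_Z(g_n,h_n)$ differs by a bounded amount from the length of the strip in $Z$. That length differs by a bounded amount from $\mu_n$. Hence $\Theta\le1$ on $\Tq(X)$ and on its closure. The point $Y$ of Proposition \ref{prop:strip} has $\Theta(Y)\ge1+2\epsilon$.
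\end{proof}

\section{Surfaces with bounded geometry}\label{sec:bounded}

It remains to prove the converse and to collect the consequences. We use the Douady--Earle extension \cite{DE} of circle homeomorphisms. It commutes with all isometries of $\HH$, including reflections. It is quasiconformal, with controlled dilatation, when the boundary map is quasisymmetric. Its derivative at a point depends continuously on the boundary map.

\begin{lemma}\label{lem:extend}
Suppose that $X$ has no long strips and that there is an equivariant quasi-isometric embedding $F:C_X\to C_Y$. Then $\Gamma_X^*$ and $\Gamma_Y^*$ are conjugate by a quasisymmetric map, whose constant depends only on $X$ and on the constants of $F$. Moreover $Y\in\Tq(X)$.
\end{lemma}

\begin{proof}
The boundary map of $F$ matches attracting fixed points. It is therefore a homeomorphism $\Lambda_X\to\Lambda_Y$ preserving the cyclic order. By the Morse lemma, $F$ is a quasi-isometry onto $C_Y$, and it takes each boundary line to within bounded distance of the corresponding line. In particular, $Y$ has no long strips.

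Extend $F$ and a quasi-inverse to $\HH$ by reflections. A ball of fixed small radius meets at most two of the reflected copies of $C_X$, and likewise for $C_Y$. So both extensions are coarsely Lipschitz, and they are quasi-inverse to each other. Their boundary values give the quasisymmetric conjugacy. Its Douady--Earle extension is equivariant and preserves the reflection lines, so it descends to a quasiconformal map $X\to Y$ homotopic to the identity.
\end{proof}

\begin{theorem}\label{thm:bounded}
If $X$ has bounded geometry, then $\Tl(X)=\Tq(X)$, and $d_{ls}(X,Y_n)\to0$ implies $d_{qc}(X,Y_n)\to0$.
\end{theorem}

\begin{proof}
Let $L(X,Y)\le L$. In this proof, bounds depend only on $X$ and $L$. We first construct a map $F$ as in Lemma \ref{lem:extend}.

Choose $\epsilon_0\le1/(2L)$ smaller than the lengths of the interior simple closed geodesics of $X$. A primitive $k\in\Gamma$ with $\ell_X(k)\le\epsilon_0$ is parabolic or translates a boundary line. For each such cyclic subgroup, let $P_k=\{x\in C_X:|k|_x\le1\}$, and define $P_k'\subset C_Y$ in the same way. By \eqref{eq:beardon}, the $P_k$ are disjoint horoballs and half-collars, and so are the $P_k'$.

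On $P_k$, let $\sigma$ be the distance to the curve $|k|_x=1$, and let $\theta$ be the transverse coordinate in which $k$ acts by $\theta\mapsto\theta+1$. The metric is uniformly comparable to $d\sigma^2+e^{-2\sigma}d\theta^2$. The range of $\sigma$ has length $\log(1/\ell_X(k))+O(1)$, and this length is bounded away from $0$. The same holds for $P_k'$. So there are uniformly bi-Lipschitz $k$-equivariant maps $P_k\to P_k'$ which change $\sigma$ by $O(1)$ and translate $\theta$ by any prescribed amount.

Let $C^0$ be the closure of $C_X\setminus\bigcup P_k$. On $C^0$ we have $r\ge\epsilon_0/2$, so Lemma \ref{lem:out} bounds $\nu$ by some $\nu_0$. For $x\in C^0$, let $\Sigma_x=\{\gamma:|\gamma|_x\le\nu_0\}$. By Lemma \ref{lem:all}, the elements of $\Sigma_x^2$ have bounded $Y$-length. The Bochi-type inequality of Breuillard and Fujiwara \cite{BF} states that a finite set $\Sigma$ of isometries of $\HH$ satisfies
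$$\inf_y\max_{\gamma\in\Sigma}d(y,\gamma y)\le\max_{\gamma\in\Sigma\cup\Sigma^2}\ell(\gamma)+c .$$
Hence we can choose equivariantly a point $F(x)$ that $\Sigma_x$ moves by a bounded amount in the structure $Y$. After projecting, $F(x)\in C_Y$. Lemma \ref{lem:trace}(iii), applied in $X$ and in $Y$, and Lemma \ref{lem:all} give
\begin{equation}\label{eq:qi}
L^{-1}d(x,y)-O(1)\le d(Fx,Fy)\le L\,d(x,y)+O(1)\qquad(x,y\in C^0).
\end{equation}

By \eqref{eq:beardon}, the injectivity radius at $F(x)$ is bounded below. Thus $F(C^0)$ enters the $P_k'$ only to bounded depth. For the same reason, $F$ takes the curve $\sigma=0$ of $P_k$ to within bounded distance of the curve $\sigma=0$ of $P_k'$. Extend $F$ equivariantly over the $P_k$ by the bi-Lipschitz maps above, choosing the translations so that the two definitions agree up to $O(1)$. The extension is coarsely Lipschitz.

For the lower bound, it suffices to consider points $x,y$ that do not lie in the same $P_k$. Put $\sigma=0$ on $C^0$, and let $x',y'\in C^0$ be the points nearest to $x,y$. Then
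$$\sigma(x)+\sigma(y)\le d(Fx,Fy)+O(1),\qquad d(Fx',Fy')\le2d(Fx,Fy)+O(1).$$
By \eqref{eq:qi}, $d(x,y)\le(2L+1)d(Fx,Fy)+O(1)$. Lemma \ref{lem:extend} now gives $Y\in\Tq(X)$.

Next, let $d_{ls}(X,Y_n)\to0$. The conjugacies $\varphi_n$ given by Lemma \ref{lem:extend} are uniformly quasisymmetric. Suppose that the dilatations of their Douady--Earle extensions stay away from $1$ at points $x_n$. By equivariance, we may take $x_n\in C_X$. Conjugate so that $x_n$ and its image are at the origin, and pass to a subsequence. Then $\varphi_n$ converges to a homeomorphism $\varphi$ which is not M\"obius. The conjugates of $\Gamma$ converge geometrically to a closed group $\Gamma_\infty$, and those of $C_X$ converge to a convex set $C_\infty$.

By Lemma \ref{lem:all}, $\varphi$ conjugates each element of $\Gamma_\infty$ to a M\"obius map with the same translation length. It also conjugates the reflection in any limit of boundary lines to a reflection. We show that $\varphi$ is M\"obius, which is a contradiction.

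If $r(x_n)$ is bounded below, then $\nu(x_n)$ is bounded by Lemma \ref{lem:out}. So $\Gamma_\infty$ is discrete and non-elementary. Translation lengths determine such a group up to conjugacy. After composing with a M\"obius map, $\varphi$ therefore fixes $\Lambda(\Gamma_\infty)$ pointwise. Every point of $C_\infty$ is moved a bounded distance by a non-trivial element of $\Gamma_\infty$, so every ideal point of $C_\infty$ lies in $\Lambda(\Gamma_\infty)$. Hence $\varphi$ commutes with the reflections in the boundary lines of $C_\infty$. The reflected copies of $C_\infty$ cover $\HH$, so $\varphi$ fixes a dense set and is the identity.

Otherwise we may assume that $r(x_n)\to0$. The shortest elements at $x_n$ are then parabolic or translate boundary lines. Their powers converge to a one-parameter subgroup of $\Gamma_\infty$. Normalize in the upper half-plane. If this subgroup is parabolic, then $\varphi(x+t)=\varphi(x)+t$ for all $t$. If it is hyperbolic, then $\varphi(e^tx)=e^t\varphi(x)$ for all $t$, and also $\varphi(-x)=-\varphi(x)$, because the axis is a limit of boundary lines. In both cases $\varphi$ is M\"obius.
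\end{proof}

\begin{theorem}\label{thm:main}
For any complex structure $R$ on $S$, conditions {\rm(1)--(5)} of the Introduction are equivalent.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bounded}, applied at each point of $\Tq(R)$, condition (1) implies (2) and continuity at every point. Condition (2) implies (3), and it implies (4) because $\Tl(R)$ is complete \cite{ALPS1}. Theorem \ref{thm:nowhere} shows that (3) implies (1).

Now assume that (1) fails, and let $X\in\Tq(R)$. We claim that, for each small $\epsilon$, there are points of $\Tq(R)$ within $c\epsilon$ of $X$ for $d_{ls}$ and arbitrarily far from $X$ for $d_{qc}$. If $X$ has arbitrarily long strips, this is Proposition \ref{prop:strip}. If not, $X$ has a shearing sequence by Proposition \ref{prop:alt}. The points $Y_n$ of \eqref{eq:single} then lie in $\Tq(R)$ by Lemma \ref{lem:extend}, and $d_{qc}(X,Y_n)\to\infty$ by \eqref{eq:qc}. This proves the claim.

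The claim shows that continuity in (5) fails at every point. It also shows that closed $d_{qc}$-balls have empty interior in $(\Tq(R),d_{ls})$. These balls are $d_{ls}$-closed, by compactness of normalized quasiconformal maps of bounded dilatation. Countably many of them cover $\Tq(R)$, so (4) fails by Baire's theorem.
\end{proof}

Given $q_1,q_2,\ldots\in(0,1)$, let $\mathcal E$ be the Cantor set obtained from $[0,1]$ by removing, at step $n$, the open middle part of relative length $q_n$ from each remaining interval. Kinjo \cite[Question (2)]{K3} asked whether the following statement holds, and proved it under additional growth conditions.

\begin{corollary}\label{cor:cantor}
Suppose that, for every $\delta>0$, there are arbitrarily long runs of consecutive indices $n$ with $q_n<\delta$. Then $d_{ls}$ and $d_{qc}$ define different topologies on $\Tq(\widehat{\mathbb C}\setminus\mathcal E)$.
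\end{corollary}

\begin{proof}
The surface has no cusps and no ideal boundary \cite{K3}. By Theorem \ref{thm:main}, it suffices to show that it does not have bounded geometry. Suppose that it does. Since its closed geodesics have lengths bounded below, its Poincar\'e density is comparable to $1/\dist(z,\mathcal E)$ near $\mathcal E$ \cite{BP,Pommerenke}. So there is $A\ge1$ such that every $z$ close to $\mathcal E$ lies on a non-trivial loop whose points $\zeta$ satisfy
$$|\zeta-z|\le A\dist(z,\mathcal E),\qquad \dist(\zeta,\mathcal E)\ge\dist(z,\mathcal E)/A .$$
Take $\delta<1/(4A^2)$. By hypothesis, there are arbitrarily small intervals $I$ of the construction all of whose points are within $\delta|I|$ of $\mathcal E$. Let $z$ be at height $|I|/(4A)$ above the midpoint of $I$. The loop through $z$ must meet the real axis. It does so at a point of $I$ whose distance to $\mathcal E$ is at least $|I|/(4A^2)$. This is a contradiction.
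\end{proof}

Bounded geometry gives $\Tl(R)=\Tq(R)$ as topological spaces, so $\Tl(R)$ is then contractible \cite{DE}. It is also contractible when $R$ has an upper-bounded pants decomposition \cite{Saric}. Our arguments do not decide the remaining cases.

\begin{question}
Is $(\Tl(R),d_{ls})$ connected for every basepoint $R$?
\end{question}

\end{document}
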